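# Sharp Convergence Rates for Vector Diffusion Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the rate at which vector diffusion maps (VDM) recover the connection-Laplacian of a closed $d$-dimensional manifold, $d\ge2$, from $n$ random points. Singer and Wu proved pointwise convergence at the rate $n^{-1/(d+4)}$. For the same algorithm, including local PCA, alignment and density normalization, we prove that the resolvent on smooth fields, the eigenvalues and the eigen-vector-fields converge at the rate $n^{-2/(d+2)}$, uniformly over the data points. An example shows that this exponent is sharp. We also improve the pointwise rate to $n^{-2/(d+6)}$. The proofs apply to scalar diffusion maps, where the best spectral rate known to us was $n^{-2/(d+4)}$.

## 1. Introduction

Many methods for analyzing a point cloud begin by joining nearby points into a weighted graph and computing a few of its eigenvectors. For diffusion maps [10], these approximate eigenfunctions of the Laplace–Beltrami operator of the underlying manifold. In the VDM framework of Singer and Wu [15], each edge also carries an orthogonal matrix, estimated from the data, that imitates parallel transport. The limiting operator is then the connection-Laplacian on vector fields.

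The main theorem of [15] compares the two operators by applying both to a fixed vector field. With kernel radius $\sqrt\epsilon$, the sampling error in this comparison has order $(n\epsilon^{d/2+1})^{-1/2}$. In this paper we show that most of this error has no effect on the output of VDM. It is removed by a small random correction of the field, and what remains has order
$$\epsilon+\frac{\log n}{n\epsilon^{d/2}} .$$
This bound is useful almost down to the connectivity threshold of the graph. It is smallest at a bandwidth where the pointwise sampling error does not even tend to zero.

The paper is organized as follows. Section 2 recalls the algorithm. Section 3 reviews the known rates and states our results, of which Theorems 3.1 and 3.2 are the main ones. Section 4 discusses what remains open. All proofs are in Appendix A.

## 2. The connection-Laplacian of a point cloud

Let $\mathcal M\subset\mathbb R^p$ be a smooth closed submanifold of known dimension $d\ge2$. The points $x_1,\dots,x_n$, $n\geq 2$, are independent with law $\mu=\rho\,dV$, where $\rho\in C^3(\mathcal M)$ is positive. Their empirical measure is $\mu_n$.

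The kernel $K\ge0$ is a bounded Borel function, supported in $[0,1]$ and bounded below by a positive constant near $0$. We normalize it and define $\kappa$ by
$$\int_{\mathbb R^d}K(|v|)\,dv=1,\qquad \kappa=2d\Big/\int_{\mathbb R^d}|v|^2K(|v|)\,dv .$$
The following three steps are those of [15], and all three use the same sample.

**Local PCA.** The columns of the $p\times d$ matrix $O_i$ are orthonormal eigenvectors for the $d$ largest eigenvalues of
$$\sum_jK\big(|x_j-x_i|/\sqrt{\epsilon_{\rm PCA}}\big)(x_j-x_i)(x_j-x_i)^T .$$
A vector field $X$ is represented by $\bar X(i)=O_i^TX(x_i)\in\mathbb R^d$.

**Alignment.** For $|x_i-x_j|\le\sqrt\epsilon$, let $O_{ij}$ be the orthogonal factor in the polar decomposition of $O_i^TO_j$.

**Normalization.** Put $k(x,y)=\epsilon^{-d/2}K(|x-y|/\sqrt\epsilon)$ for $x\ne y$, and $k(x,x)=0$. Fix $\alpha\in[0,1]$ and set
$$\hat q(x)=\int k(x,y)\,d\mu_n(y),\quad \hat w(x,y)=\frac{k(x,y)}{\hat q(x)^\alpha\hat q(y)^\alpha},\quad \hat m(x)=\int\hat w(x,y)\,d\mu_n(y).\tag{2.1}$$
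The graph connection-Laplacian acts on $u\in(\mathbb R^d)^n$ by
$$(Lu)(i)=\frac\kappa\epsilon\Big(u(i)-\frac1{n\hat m(x_i)}\sum_j\hat w(x_i,x_j)O_{ij}u(j)\Big).$$
In the notation of [15], $L=\kappa\epsilon^{-1}(I-D_\alpha^{-1}S_\alpha)$. It is self-adjoint and nonnegative for the inner product $\langle u,v\rangle_n=\frac1n\sum_i\hat m(x_i)\,u(i)\cdot v(i)$. We write $\hat\lambda_1\le\hat\lambda_2\le\cdots$ for its eigenvalues, $v_1,v_2,\dots$ for orthonormal eigenvectors, and $\|u\|_\infty=\max_i|u(i)|$.

The limiting operator is
$$\mathcal LX=-\nabla^2X-2(1-\alpha)\nabla_{\nabla\log\rho}X,$$
where $\nabla^2$ is the connection-Laplacian. It is self-adjoint in $L^2(\rho^{2-2\alpha}dV)$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. For $\alpha=1$ it equals $-\nabla^2$.

## 3. Rates of convergence to the connection-Laplacian

We first recall what is known, omitting logarithmic factors.

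For scalar graph Laplacians the pointwise rate is $n^{-2/(d+6)}$ [14]. Calder and García Trillos [6] proved spectral convergence at the rate $n^{-1/(d+4)}$. For Gaussian kernels, Cheng and Wu [9] obtained $n^{-2/(d+4)}$ for eigenvalues and $n^{-2/(d+6)}$ for eigenvectors in mean square; see [3] for first-order expansions. The closest result to ours is due to García Trillos, Li and Venkatraman [12]. For the unnormalized Laplacian they reach $n^{-2/(d+4)}$ for eigenvalues, and for eigenvectors in discrete $L^2$ and $H^1$. In the uniform norm, the rate $n^{-1/(d+4)}$ is proved in [7], and $n^{-2/(d+8)+o(1)}$ is proved on flat tori in [18]. Optimal rates are known in two other settings: sparse graphs on Euclidean Poisson clouds [2], and different estimators on a known manifold [8].

For VDM, Theorem 5.1 of [15] takes $\epsilon_{\rm PCA}$ of order $n^{-2/(d+2)}$ and $X\in C^3$, and bounds the pointwise error by
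$$O\big(\epsilon^{1/2}+\epsilon^{-1}n^{-3/(d+2)}+n^{-1/2}\epsilon^{-d/4-1/2}\big).\tag{3.1}$$
This is at best $n^{-1/(d+4)}$. Spectral convergence, without a rate, was proved in [16]. The eigenvalue estimates on weighted nets in [5] and the analysis of landmark VDM in [19] take the parallel transport as given.

To state our results, put $\ell=1$ if $d\ge3$ and $\ell=\log(1/\epsilon)$ if $d=2$, and define
$$\theta=\epsilon_{\rm PCA}+\Big(\frac{\log n}{n\epsilon_{\rm PCA}^{d/2-1}}\Big)^{1/2},\qquad \eta=\ell\Big(\epsilon+\frac{\log n}{n\epsilon^{d/2}}\Big)+\theta .$$
Fix $\beta>0$. "With high probability" (w.h.p.) means with probability at least $1-n^{-\beta}$. Constants $c,C>0$ may depend on $\mathcal M,\rho,K,\alpha,\beta$, and on the field $X$ or integer $N$ in the statement. They do not depend on $n,\epsilon,\epsilon_{\rm PCA}$. We assume throughout that, for a sufficiently small such $c$,
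$$\epsilon\le c,\qquad\eta\le c,\qquad\log n\le c\,n\epsilon_{\rm PCA}^{d/2},\qquad\theta\le\sqrt\epsilon.\tag{3.2}$$

**Theorem 3.1.** *Let $X\in C^4(T\mathcal M)$. Then w.h.p. the discrete field $X^n=(L+1)^{-1}\overline{(\mathcal L+1)X}$ satisfies*
$$\|X^n-\bar X\|_\infty+\|LX^n-\overline{\mathcal LX}\|_\infty\le C\eta .$$
*If $X$ is only $C^3$, the same holds with $\eta+\sqrt\epsilon$ in place of $\eta$.*

**Theorem 3.2.** *Fix $N\geq1$. If $\alpha<1$, assume also that $\rho\in C^4$. Then w.h.p. there are orthonormal fields $X_1,\dots,X_N$ with $\mathcal LX_l=\lambda_lX_l$ such that*
$$\max_{l\le N}\Big(|\hat\lambda_l-\lambda_l|+\|v_l-\bar X_l\|_\infty\Big)\le C\eta.\tag{3.3}$$

The choice $\epsilon=\epsilon_{\rm PCA}=(\log n/n)^{2/(d+2)}$ satisfies (3.2) for large $n$, and gives
$$\eta\le C\Big(\frac{\log n}n\Big)^{\frac2{d+2}}\quad(d\ge3),\qquad\eta\le C\frac{(\log n)^{3/2}}{\sqrt n}\quad(d=2).$$
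For the $C^3$ fields of [15], taking instead $\epsilon=(\log n/n)^{2/(d+1)}$ gives the rate $n^{-1/(d+1)}$ up to logarithms. The lower bound $n^{-2/(d+4)}$ of [12] does not conflict with (3.3), since it concerns $C^2$ densities and a loss that includes gradients.

Theorem 3.2 also controls the truncated vector diffusion mapping. The eigenvalues of $D_\alpha^{-1}S_\alpha$ are $\tau_l=1-\epsilon\hat\lambda_l/\kappa$. For fixed $t>0$ and $s=\lfloor\kappa t/(2\epsilon)\rfloor$, (3.3) gives
$$(\tau_l\tau_{l'})^s\,v_l(i)\cdot v_{l'}(i)=e^{-(\lambda_l+\lambda_{l'})t/2}X_l(x_i)\cdot X_{l'}(x_i)+O(\eta)$$
for all $i$ and all $l,l'\le N$. Hence all truncated vector diffusion distances are accurate to $O(\eta)$.

The estimate (3.1) can also be improved without correcting the field.

**Theorem 3.3.** *Let $X\in C^4(T\mathcal M)$ and $\epsilon_{\rm PCA}\le\epsilon$. Then w.h.p.*
$$\|L\bar X-\overline{\mathcal LX}\|_\infty\le C\bigg(\epsilon+\Big(\frac{\log n}{n\epsilon^{d/2+1}}\Big)^{1/2}+\Big(\frac{\log n}{n\,\epsilon\,\epsilon_{\rm PCA}^{d/2-1}}\Big)^{1/2}\bigg).$$
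*For $\epsilon=\epsilon_{\rm PCA}=(\log n/n)^{2/(d+6)}$ the right side is $O((\log n/n)^{2/(d+6)})$.*

Thus estimating the connection costs nothing compared with the scalar pointwise rate. Theorems 3.1–3.3 also hold for scalar diffusion maps, with the PCA terms omitted. In the proofs one replaces all tangent projections and transport maps by $1$.

Finally, the exponent in Theorem 3.2 is sharp.

**Theorem 3.4.** *Let $\mathcal M=(S^1)^d\subset\mathbb R^{2d}$ with the uniform density, and let $K$ and $\alpha$ be arbitrary. Take $\epsilon_{\rm PCA}=(\log n/n)^{2/(d+2)}$ and any sequence $\epsilon\to0$ with $n\epsilon^{d/2}\ge(\log n)^3$. Let $N$ be the number of eigenvalues $\lambda_l\le4$, and let $e_n$ be the minimum of the left side of (3.3) over all choices of orthonormal eigenfields. Then, with probability tending to one,*
$$e_n\ge n^{-2/(d+2)}(\log n)^{-d}.$$

## 4. Summary and Discussion

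Up to logarithms, the spectral error of VDM is bounded by the bias $\epsilon$, the inverse of the number of neighbors, and the angular error of local PCA. At the best bandwidth each point has about $n^{2/(d+2)}$ neighbors, whereas balancing (3.1) suggests $n^{4/(d+4)}$. The better rate therefore comes with a sparser matrix.

Several questions are not settled here.

- *Boundary and noise.* We treat only points lying exactly on a closed manifold.
- *High frequencies.* We do not track how the constants grow with $N$.
- *Optimality.* Theorem 3.4 concerns the VDM algorithm and leaves a logarithmic gap. It is not a minimax bound over all estimators.

## References

1. S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.
2. S. Armstrong, R. Venkatraman, Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds, arXiv:2312.08149.
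3. E. Bae, W. Polonik, First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds, arXiv:2611.13623.
4. D. Burago, S. Ivanov, Y. Kurylev, A graph discretization of the Laplace–Beltrami operator, arXiv:1301.2222.
5. D. Burago, S. Ivanov, Y. Kurylev, J. Lu, Approximations of the connection Laplacian spectra, arXiv:2012.09997.
6. J. Calder, N. García Trillos, Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs, arXiv:1910.13476.
7. J. Calder, N. García Trillos, M. Lewicka, Lipschitz regularity of graph Laplacians on random data clouds, arXiv:2007.06679.
8. Y. Chaubet, V. Divol, Minimax spectral estimation of weighted Laplace operators, arXiv:2511.22694.
9. X. Cheng, N. Wu, Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation, arXiv:2101.09875.
10. R. Coifman, S. Lafon, Diffusion maps, *Appl. Comput. Harmon. Anal.* 21 (2006).
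11. V. de la Peña, E. Giné, *Decoupling: From Dependence to Independence*, Springer, 1999.
12. N. García Trillos, C. Li, R. Venkatraman, Minimax rates for the estimation of eigenpairs of weighted Laplace–Beltrami operators on manifolds, arXiv:2506.00171.
13. I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, *Ann. Probab.* 22 (1994).
14. A. Singer, From graph to manifold Laplacian: the convergence rate, *Appl. Comput. Harmon. Anal.* 21 (2006).
15. A. Singer, H.-T. Wu, Vector diffusion maps and the connection Laplacian, *Comm. Pure Appl. Math.* 65 (2012); arXiv:1102.0075.
16. A. Singer, H.-T. Wu, Spectral convergence of the connection Laplacian from random samples, *Inf. Inference* 6 (2017).
17. G. Stampacchia, Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus, *Ann. Inst. Fourier* 15 (1965).
18. C. Wormell, S. Reich, Spectral convergence of diffusion maps: improved error bounds and an alternative normalization, *SIAM J. Numer. Anal.* 59 (2021).
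19. S.-Y. Yeh, Y.-A. Wu, H.-T. Wu, M.-P. Tsui, Accelerate vector diffusion maps by landmarks, arXiv:2603.21247.

## Appendix A. Proof of Theorems 3.1–3.4

We begin with notation. Put $h=\sqrt\epsilon$, $r=\sqrt{\epsilon_{\rm PCA}}$, $\nu=\mu_n-\mu$, and
$$\delta=\Big(\frac{\log n}{nh^d}\Big)^{1/2},\qquad\delta_r=\Big(\frac{\log n}{nr^d}\Big)^{1/2},\qquad\sigma=\ell\delta(h+\delta)+\theta .$$
Then $\theta=r^2+r\delta_r$ and $h^2+\sigma\le C\eta$. By (3.2), the numbers $h,r,\delta,\delta_r$ are small. Define $q,w,m$ by (2.1) with $\mu$ in place of $\mu_n$. Then $q\asymp m\asymp1$ and $w\asymp k$.

Let $\pi_x$ be the orthogonal projection onto $T_x=T_x\mathcal M\subset\mathbb R^p$. For nearby $x,y$, let $U_{xy}:T_y\to T_x$ be the isometric polar factor of $\pi_x|_{T_y}$. It is smooth in $(x,y)$, with $U_{xx}=I$ and $U_{yx}=U_{xy}^{-1}$. For a tangent field $u$ put
$$\partial u(x,y)=h^{-1}\big(u(x)-U_{xy}u(y)\big).$$
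A *flux* is a bounded function $F(x,y)\in T_x$, defined for $|x-y|\le h$, with $F(y,x)=-U_{yx}F(x,y)$. For example, $\partial u$ is a flux. For a finite signed measure $\omega$ define
$$\partial^*_\omega F(x)=\frac\kappa h\int w(x,y)F(x,y)\,d\omega(y).$$
Exchanging $x$ and $y$ gives the summation by parts formula
$$\int v\cdot\partial_\omega^*F\,d\omega=\frac\kappa2\iint w\,F\cdot\partial v\,d\omega\,d\omega.\tag{A.1}$$
The deterministic counterpart of $L$ is $\mathcal L_h=m^{-1}\partial_\mu^*\partial$. For $\omega\in\{\mu,\mu_n\}$, $t\in\{1,2\}$, and $v$ with values in $\mathbb R$ or $\mathbb R^p$, we use the Sobolev-type norms
$$\|v\|_{t,\omega}^t=\int|v|^td\omega+h^{-t}\iint k(x,y)|v(x)-v(y)|^t\,d\omega\,d\omega .$$

Theorem 3.1 rests on four results. The first compares the estimated transport with $U$. It refines the analysis of local PCA and alignment in [15, Appendix B].

**Theorem A.1.** *W.h.p. there are isometries $E_i:\mathbb R^d\to T_{x_i}$ with $|E_iO_i^Te-e|\le C\theta^2|e|$ for $e\in T_{x_i}$, such that $\hat U_{x_ix_j}=E_iO_{ij}E_j^T$ satisfies*
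$$|\hat U_{x_ix_j}-U_{x_ix_j}|\le C\theta h\qquad\text{whenever }|x_i-x_j|\le h.\tag{A.2}$$
*If $r\le h$, there are also linear maps $\Lambda_i:\mathbb R^p\to\operatorname{End}(T_{x_i})$ of norm at most $Cr^2$ such that, for these pairs,*
$$\hat U_{x_ix_j}=\big(I+\Lambda_i(x_j-x_i)\big)U_{x_ix_j}+O(h^4+hr\delta_r).\tag{A.3}$$

From now on we identify $u(i)\in\mathbb R^d$ with $u(x_i)=E_iu(i)\in T_{x_i}$. Then $\bar X=X+O(\theta^2)$ on the sample. Let $\hat\partial$ be defined like $\partial$, with $\hat U$ in place of $U$. We have
$$\langle Lu,v\rangle_n=\frac\kappa2\iint\hat w\,\hat\partial u\cdot\hat\partial v\,d\mu_nd\mu_n,\qquad\langle(L+1)v,v\rangle_n\asymp\|v\|_{2,\mu_n}^2.\tag{A.4}$$
The second relation holds w.h.p., because $|\hat U_{xy}e-e|\le Ch|e|$, and because $\hat w\asymp k$ and $\hat q\asymp\hat m\asymp1$ by Lemma A.8 below.

The second result gives the bias.

**Theorem A.2.** *Uniformly on $\mathcal M$, $m=\rho^{1-2\alpha}+O(h^2)$. Moreover, $\mathcal L_hX-\mathcal LX$ is $O(h^2)$ for $X\in C^4$ and $O(h)$ for $X\in C^3$.*

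The third result turns a weak bound on $(L+1)u$ into a uniform bound on $u$. Its proof adapts Stampacchia's truncation method [17].

**Theorem A.3.** *W.h.p. the following holds for every field $u$ on the sample and every $a>0$. If $|\langle(L+1)u,v\rangle_n|\le a\|v\|_{1,\mu_n}$ for all $v$, then $\|u\|_\infty\le Ca$, and*
$$\|u\|_\infty\le C\tau a+\tau^{-d}\|u\|_{L^1(\mu_n)}\qquad(h\le\tau\le1).\tag{A.5}$$

The fourth result is the main step. Correctors are a standard tool in homogenization [1, 2], and the idea of measuring the residual of a graph Laplacian in a dual norm appears in [12]. Here we construct a corrector that is linear in $\nu$. The remaining residual has pointwise order $\delta^2/h$, but we show that it has order $\delta^2$ in the dual norm.

**Theorem A.4.** *Let $X\in C^3(T\mathcal M)$. W.h.p. there is a field $\chi$ on the sample with $\|\chi\|_\infty\le C\sigma$ and*
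$$|\langle L(X+\chi)-\mathcal L_hX,v\rangle_n|\le C\sigma\|v\|_{1,\mu_n}\qquad\text{for all }v.$$

*Proof of Theorem 3.1.* The field $u=(L+1)^{-1}(X+\mathcal L_hX)-X-\chi$ satisfies $(L+1)u=\mathcal L_hX-L(X+\chi)-\chi$. Theorems A.3 and A.4 give $\|u\|_\infty\le C\sigma$, and therefore
$$\|(L+1)^{-1}(X+\mathcal L_hX)-X\|_\infty\le C\sigma.\tag{A.6}$$
The averaging operator $I-\epsilon L/\kappa$ has norm at most one for $\|\cdot\|_\infty$. By a Neumann series, so does $(L+1)^{-1}$. Theorems A.1 and A.2 now give the bound on $X^n-\bar X$. Finally, $LX^n-\overline{\mathcal LX}=\bar X-X^n$. ∎

### A.1. Preliminary Lemmas

The first lemma provides coordinates in which $K$ never has to be differentiated.

**Lemma A.5.** *For some $r_0>0$ there are diffeomorphisms $\Psi_x$ from $\{v\in T_x:|v|<r_0\}$ onto $\{y\in\mathcal M:|y-x|<r_0\}$, smooth in $(x,v)$, with*
$$|\Psi_x(v)-x|=|v|,\qquad\exp_x^{-1}\Psi_x(v)=v+O(|v|^3).$$
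*Their Jacobians satisfy $J_x(v)=1+O(|v|^2)$.*

*Proof.* This is the Morse lemma with a parameter. Since the second fundamental form takes normal values, $f(u)=|\exp_xu-x|^2=|u|^2+O(|u|^4)$. Thus $f(u)=u\cdot G(u)u$, where $G(u)=\int_0^1(1-t)\operatorname{Hess}f(tu)\,dt=I+O(|u|^2)$. Compose $\exp_x$ with the local inverse of $u\mapsto G(u)^{1/2}u$. Compactness gives a uniform $r_0$. ∎

Let $P=\lceil\log n\rceil$ and $\|Z\|_{(P)}=(\mathbb E|Z|^P)^{1/P}$. We write $Z\prec a$ if $\|Z\|_{(P)}\le Ca$. By Markov's inequality, any $O(n^2)$ bounds of this kind with a common constant imply that w.h.p. all the corresponding inequalities $|Z|\le C'a$ hold together. We use this without further comment. The unit mass at $z$ is denoted by $[z]$.

**Lemma A.6.** *Let $x$ be a fixed point of $\mathcal M$ or one of the sample points. Let $f_x(y)$ and $G_x(y,z)$ be deterministic Borel functions of all their arguments.*

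*(a) If $|f_x|\le Ch^{-d}$ and $\|f_x\|_{L^2(\mu)}\le Ch^{-d/2}$, then $\int f_x\,d\nu\prec\delta$. The same holds with $(r,\delta_r)$ in place of $(h,\delta)$.*

*(b) Suppose that $G_x(y,z)=0$ for $|y-x|>Ch$, that $|G_x|\le Ch^{-2d}$, and that $\sup_y\|G_x(y,\cdot)\|_{L^2(\mu)}\le Ch^{-3d/2}$. Then $\iint G_x\,d\nu\,d\nu\prec\delta^2$.*

*Proof.* We may assume the functions are real valued. First let $x$ be fixed. For independent centered variables $Z_j$, Rosenthal's inequality in the form of [13, Theorem 4.1] reads
$$\Big\|\sum Z_j\Big\|_{(P)}\le C\sqrt P\Big(\sum\mathbb EZ_j^2\Big)^{1/2}+CP\,\big\|\max_j|Z_j|\big\|_{(P)} .$$
Since $n^{1/P}\le e$, it yields
$$\Big\|\int f\,d\nu\Big\|_{(P)}\le C\sqrt{P/n}\,\|f\|_{L^2(\mu)}+C(P/n)\|f\|_{L^P(\mu)}.\tag{A.7}$$
This proves (a).

For (b), let $B=\{y:|y-x|\le Ch\}$ and $\tilde G(y,z)=\iint G_x\,d([y]-\mu)\,d([z]-\mu)$. The double integral in (b) equals $n^{-2}\sum_{j,l}\tilde G(x_j,x_l)$. We have $|\tilde G(y,z)|\le Ch^{-2d}1_B(y)+Ch^{-d}$, so by (a)
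$$n^{-2}\sum_j\sup_z|\tilde G(x_j,z)|\le\frac C{nh^d}\big(1+h^{-d}\mu_n(B)\big)\prec\delta^2.\tag{A.8}$$
This bounds the diagonal terms.

By the decoupling inequality [11, Theorem 3.1.1], the $(P)$-norm of $\sum_{j\ne l}\tilde G(x_j,x_l)$ is at most a universal constant times that of $\sum_{j\ne l}\tilde G(x_j,x_l')$, where $(x'_l)$ is an independent copy of the sample. Restore the diagonal using (A.8). It remains to bound $\int g\,d\nu$, where $g(y)=\int G_x(y,z)\,d\nu'(z)$. By (a), $\|g(y)\|_{(P)}\le Ch^{-d}\delta\,1_B(y)$. Minkowski's inequality gives $\|g\|_{L^2(\mu)}\prec h^{-d/2}\delta$ and $\|g\|_{L^P(\mu)}\prec h^{-d}\delta$. Applying (A.7) conditionally on $\nu'$ gives $\int g\,d\nu\prec\delta^2$.

If $x=x_i$, condition on $x_i$ and apply the above to the other points. In (a), the term with index $i$ is $O(1/(nh^d))$. In (b), the terms with $l=i$ are bounded by (A.8). The terms with $j=i\ne l$ contribute $\prec\delta/(nh^d)$, by (a) applied to the centered function $h^d\tilde G(x_i,\cdot)$. ∎

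Next we introduce an interpolation map, in the spirit of [4]. Fix $\gamma\le1/8$ such that $K\ge c$ on $[0,8\gamma]$. Take a maximal $\gamma h$-separated set $\{y_a\}$ for the geodesic distance, and let $B_a$ be the geodesic ball of radius $2\gamma h$ about $y_a$. Let $\{\psi_a\}$ be a smooth partition of unity subordinate to these balls, with $|\nabla\psi_a|\le C/h$. The balls have bounded overlap. By Lemma A.6(a), w.h.p. $\mu_n(B_a)\asymp h^d$ for all $a$.

Write $b\sim a$ if $|y_a-y_b|\le2h$. Given $\omega\in\{\mu,\mu_n\}$, let $v_a$ be the $\omega$-average of $v$ on $B_a$, and put
$$\mathcal Iv=\sum_a\psi_av_a,\qquad\Omega_a=|v_a|+h^{-1}\sum_{b\sim a}|v_b-v_a| .$$

**Lemma A.7.** *The following hold for all bounded $v$ and $t\in\{1,2\}$, deterministically if $\omega=\mu$ and w.h.p. if $\omega=\mu_n$.*

*(a) We have $h^d\sum_a\Omega_a^t\le C\|v\|^t_{t,\omega}$ and $\|v-\mathcal Iv\|_{L^t(\omega)}\le Ch\|v\|_{t,\omega}$. On $B_a$ we have $|\mathcal Iv|+|\nabla\mathcal Iv|\le C\Omega_a$. If $v$ is tangent, the same bounds hold for $\tilde v(x)=\pi_x\mathcal Iv(x)$.*

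*(b) $\|v\|_{L^1(\omega)}\le C\big(h+\omega(v\ne0)^{1/d}\big)\|v\|_{1,\omega}$.*

*(c) For every $x$, $\ h^{-d}\int_{|y-x|\le h}|v|\,d\mu\le C\ell^{1/2}h^{1-d/2}\|v\|_{2,\mu}$.*

*Proof.* (a) If $B_a$ and $B_b$ meet, then $k\ge ch^{-d}$ at distinct points of $B_a\cup B_b$. Jensen's inequality gives
$$\sum_a\int_{B_a}|v-v_a|^td\omega+h^d\sum_{B_a\cap B_b\ne\emptyset}|v_a-v_b|^t\le Ch^t\|v\|_{t,\omega}^t .$$
Any pair $b\sim a$ is joined by a chain of intersecting balls of bounded length. The first two bounds follow. The third follows from the identity $\mathcal Iv=v_a+\sum_{b\sim a}\psi_b(v_b-v_a)$ on $B_a$. The claims for $\tilde v$ hold because $\pi$ is smooth and $\pi v=v$. In particular, $\|\mathcal Iv\|_{W^{1,t}(\mathcal M)}\le C\|v\|_{t,\omega}$.

(b) Let $d'=d/(d-1)$. Since $\sup_{B_a}|\mathcal Iv|\le\inf_{B_a}|\mathcal Iv|+Ch\Omega_a$, the Sobolev inequality on $\mathcal M$ gives
$$\|\mathcal Iv\|_{L^{d'}(\omega)}\le C\|\mathcal Iv\|_{L^{d'}(\mathcal M)}+Ch^d\sum_a\Omega_a\le C\|v\|_{1,\omega}.$$
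Integrate $|v|\le|v-\mathcal Iv|+|\mathcal Iv|$ over $\{v\neq0\}$ and use Hölder's inequality.

(c) For $s\ge2$, the left side is at most $Ch^{-d/2}\|v-\mathcal Iv\|_{L^2}+Ch^{-d/s}\|\mathcal Iv\|_{L^s}$. If $d\ge3$, take $s=2d/(d-2)$ and use the Sobolev inequality. If $d=2$, take $s=\ell$ and use Trudinger's bound $\|f\|_{L^s}\le C\sqrt s\,\|f\|_{W^{1,2}}$. ∎

The last lemma linearizes the normalization. Define
$$s_z(x,y)=\alpha\Big(\frac{k(x,z)}{q(x)}+\frac{k(y,z)}{q(y)}\Big),\qquad\zeta_z(x)=w(x,z)-\int w(x,y)s_z(x,y)\,d\mu(y).$$
For $|x-y|\le h$, both are $O(h^{-d})$ and vanish unless $|x-z|\le2h$. For any family indexed by $z$, *dropping the index means integrating against $\nu$*. Thus $s=\int s_z\,d\nu(z)$ and $\zeta=\int\zeta_z\,d\nu(z)$.

**Lemma A.8.** *W.h.p., at all sample points and on all edges, $\hat q-q$, $s$ and $\zeta$ are $O(\delta)$, and*
$$\hat w=w\big(1-s+O(\delta^2)\big),\qquad\hat m=m+\zeta+O(\delta^2).$$
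*For a fixed bounded $f$, w.h.p. $\int\hat mf\,d\mu_n=\int mf\,d\mu+O(h\delta+\delta^2)$.*

*Proof.* The $O(\delta)$ bounds follow from Lemma A.6(a), and Taylor's formula gives the expansion of $\hat w$. Integrating it against $\mu+\nu$ gives
$$\hat m(x)=m(x)+\zeta(x)-\int w(x,y)s(x,y)\,d\nu(y)+O(\delta^2).$$
The integral is $\prec\delta^2$ by Lemma A.6(b). Next,
$$\int(m+\zeta)f\,d\mu_n-\int mf\,d\mu=\int\Big(m(z)f(z)+\int\zeta_zf\,d\mu\Big)d\nu(z)+\sum_a\int\psi_a\zeta f\,d\nu .$$
The first integrand on the right is bounded, so that term is $\prec h^{d/2}\delta\le h\delta$. Each of the $O(h^{-d})$ summands is $\prec h^d\delta^2$ by Lemma A.6(b). ∎

### A.2. Proof of Theorem A.1

Fix $x=x_i$ and divide the local covariance matrix by $nr^{d+2}$. Call the result $\Xi$, and split it into tangential and normal blocks. The tangential part of $\Psi_x(v)-x$ is $v+O(|v|^3)$, and its normal part is $O(|v|^2)$. In the mean of the mixed block, the cubic Taylor term is odd and integrates to zero. The quartic term has coefficients that are Lipschitz in $x$. Lemma A.6(a) therefore gives, w.h.p. for all $i$,
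$$\Xi_{TT}=\tfrac2\kappa\rho(x)I+O(r+\delta_r),\quad\Xi_{NT}=r^2b_0(x)+O(r^3+r\delta_r),\quad\Xi_{NN}=O(r^2),$$
with $b_0$ Lipschitz.

The two diagonal blocks are separated by a spectral gap of order one. By the Davis–Kahan theorem, the range of $O_i$ is the graph of a map $Z_i:T_x\to T_x^\perp$ with $|Z_i|\le C\theta$. Invariance of this graph means $\Xi_{NT}+\Xi_{NN}Z_i=Z_i(\Xi_{TT}+\Xi_{TN}Z_i)$. Hence
$$Z_i=r^2b(x_i)+O(r^3+r\delta_r),\qquad b=\kappa b_0/(2\rho).\tag{A.9}$$

Write $\pi_i=\pi_{x_i}$ and extend $Z_i$ by zero on $T_x^\perp$. Let $E_i$ be the polar factor of $\pi_iO_i$. Since $O_i^T\pi_iO_i=I+O(\theta^2)$, we have $O_i=(\pi_i+Z_i)E_i+O(\theta^2)$. This proves the first claim.

Put $\Delta=\pi_j-\pi_i=O(h)$. Using $Z_i^T\pi_i=0$ and $\pi_jZ_j=0$, we get
$$E_iO_i^TO_jE_j^T=\pi_i\pi_j+Z_i^T\Delta-\Delta Z_j+O(\theta^2).\tag{A.10}$$
As maps from $T_{x_j}$ to $T_{x_i}$, the left side has polar factor $\hat U_{x_ix_j}$, and $\pi_i\pi_j$ has polar factor $U_{x_ix_j}$. The polar factor is a smooth function near the isometries. Since $\theta\le h$, (A.2) follows.

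Now let $r\le h$, and multiply (A.10) on the right by $U_{x_jx_i}$. The result is an endomorphism $S+A$ of $T_{x_i}$, where $S=\pi_iU_{x_jx_i}=I+O(h^2)$ is symmetric and $|A|\le C\theta h$. Its polar factor is
$$I+\tfrac12(A-A^T)+O(h^2|A|+|A|^2)=I+\tfrac12(A-A^T)+O(h^4).$$
In $A$, use (A.9) to replace both $Z_i$ and $Z_j$ by $r^2b(x_i)$. Replace $\Delta$ by its linearization $d\pi_{x_i}(\pi_i(x_j-x_i))$, and $U_{x_jx_i}$ by $\pi_i$. These replacements, together with the $O(\theta^2)$ term, cost $O(h^4+hr\delta_r)$. What remains is linear in $x_j-x_i$ with coefficients $O(r^2)$. This proves (A.3). ∎

### A.3. Proof of Theorem A.2

By Lemma A.5, $q(x)=\int K(|v|)\,\rho(\Psi_x(hv))J_x(hv)\,dv$. Differentiate under the integral in a local orthonormal frame, and use that odd terms integrate to zero. This gives $\|q\|_{C^3}\le C$ and $\|q-\rho\|_{C^1}\le Ch^2$. So $g=\rho q^{-\alpha}$ is bounded in $C^3$ and equals $\rho^{1-\alpha}+O(h^2)$ in $C^1$. Put
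$$b(v)=g(\Psi_x(v))J_x(v),\qquad f(v)=U_{x,\Psi_x(v)}X(\Psi_x(v))-X(x).$$
Then
$$m(x)=q(x)^{-\alpha}\int K(|v|)b(hv)\,dv,\qquad\mathcal L_hX(x)=-\frac\kappa{h^2}\,\frac{\int K(|v|)f(hv)b(hv)\,dv}{\int K(|v|)b(hv)\,dv}.$$
The denominator is $g(x)+O(h^2)$, which proves the claim about $m$.

Let $E(t)$ be a parallel orthonormal frame along a unit speed geodesic from $x$. Then $E^TE'=0$, and so $E^TE''=-E'^TE'$ is symmetric. Thus $E(0)^TE(t)$ is symmetric positive definite up to $O(t^3)$. It follows, as in [15, Theorem B.2], that $U_{xy}$ differs from parallel transport by $O(|x-y|^3)$. For $X\in C^4$, Taylor's formula now gives
$$f(v)=\nabla_vX+\tfrac12\nabla^2_{v,v}X+f_3(v)+O(|v|^4),\qquad b(v)=g+\nabla_vg+b_2(v)+O(|v|^3),$$
where $f_3$ and $b_2$ are homogeneous polynomials of degrees $3$ and $2$. The terms of degrees $1$ and $3$ in $fb$ integrate to zero, and $\int K(|v|)vv^Tdv=(2/\kappa)I$. Therefore
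$$\mathcal L_hX=-\nabla^2X-2g^{-1}\nabla_{\nabla g}X+O(h^2)=\mathcal LX+O(h^2).$$
For $X\in C^3$, stopping the expansion one order earlier gives the error $O(h)$. ∎

### A.4. Proof of Theorem A.3

For $t\ge0$ let $\Phi_t(e)=(1-t/|e|)_+e$. This map commutes with linear isometries. It is the identity minus the nearest-point projection onto a ball, so
$$(\Phi_te-\Phi_te')\cdot(e-e')\ge|\Phi_te-\Phi_te'|^2 .$$
For $v=\Phi_t(u)$, formula (A.4) thus gives $\langle(L+1)v,v\rangle_n\le\langle(L+1)u,v\rangle_n$.

Put $A(t)=\mu_n(|u|>t)$ and $\varphi(t)=\int|v|\,d\mu_n=\int_t^\infty A$. By the Cauchy–Schwarz inequality and (A.4),
$$\|v\|_{1,\mu_n}^2\le CA(t)\|v\|_{2,\mu_n}^2\le CA(t)\,a\,\|v\|_{1,\mu_n}.$$
Lemma A.7(b) then gives
$$\varphi(t)\le Ca\,A(t)\big(h+A(t)^{1/d}\big).\tag{A.11}$$
In particular $\|u\|_{L^1(\mu_n)}=\varphi(0)\le Ca$. It therefore suffices to prove (A.5).

Let $t_0=\tau^{-d}\|u\|_{L^1(\mu_n)}$. Then $A(t_0)\le\tau^d$, and so $\varphi(t_0)\le Ca\tau^{d+1}$. Let $t_1$ be the least $t\ge t_0$ with $A(t)\le h^d$. On $(t_0,t_1)$, inequality (A.11) gives $-\varphi'=A\ge c(\varphi/a)^{d/(d+1)}$ almost everywhere. Integrating,
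$$t_1-t_0\le Ca^{d/(d+1)}\varphi(t_0)^{1/(d+1)}\le Ca\tau .$$
Also $\varphi(t_1)\le Cah^{d+1}$ by (A.11).

Finally, testing the hypothesis with fields supported at one point gives $\|(L+1)u\|_\infty\le Ca/h$. By the definition of $L$, at every sample point $x$,
$$|u(x)|\le Cah+\frac1{\hat m(x)}\int\hat w(x,y)|u(y)|\,d\mu_n(y)\le Cah+t_1+Ch^{-d}\varphi(t_1)\le t_0+Ca\tau .\qquad∎$$

### A.5. Proof of Theorem A.4

Put $Y=\mathcal L_hX$. Both $Y$ and $\partial X$ are bounded uniformly in $h$.

**Step 1: the corrector.** Let $H=\partial_\mu^*\partial+m$. A Neumann series shows that $H$ is invertible on bounded Borel tangent fields. By (A.1), $H$ is symmetric in $L^2(\mu)$ and $\int v\cdot Hv\,d\mu\asymp\|v\|^2_{2,\mu}$. For $z\in\mathcal M$ define the deterministic objects
$$\xi_z=\partial^*_{[z]}\partial X-\partial_\mu^*(s_z\partial X)-\zeta_zY,\qquad\chi_z=-H^{-1}\xi_z,\qquad F_z=\partial\chi_z-s_z\partial X .$$
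Each $F_z$ is a flux. As agreed, $\xi,\chi,F$ denote the integrals of these objects against $d\nu(z)$. The definitions give, at every point of $\mathcal M$,
$$\partial_\mu^*F=-\partial_\nu^*\partial X+\zeta Y-m\chi.\tag{A.12}$$

**Step 2: the size of the corrector.** We claim that for all $x$ and $z$,
$$|\chi_z(x)|\le C\ell h^{1-d},\qquad\int|\chi_z(x)|^2d\mu(z)\le C\ell h^{2-d}.\tag{A.13}$$
First, $|\xi_z(x)|\le Ch^{-d-1}1_{\{|x-z|\le2h\}}$. For a bounded tangent field $v$, write $v(x)=h\,\partial v(x,z)+U_{xz}v(z)$ when integrating against the first term of $\xi_z$, and use (A.1) for the second term. This gives
$$\begin{aligned}\int\xi_z\cdot v\,d\mu={}&\kappa\int(w\,\partial X\cdot\partial v)(x,z)\,d\mu(x)-m(z)Y(z)\cdot v(z)\\&-\frac\kappa2\iint ws_z\,\partial X\cdot\partial v\,d\mu\,d\mu-\int\zeta_zY\cdot v\,d\mu .\end{aligned}$$
Let $g(x)=|v(x)|+\int k(x,y)|\partial v(x,y)|\,d\mu(y)$. The right side is bounded by $Cg(z)+Ch^{-d}\int_{|x-z|\le2h}g\,d\mu$. Since $\|g\|_{L^2(\mu)}\le C\|v\|_{2,\mu}$, we obtain
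$$\int\Big|\int\xi_z\cdot v\,d\mu\Big|^2d\mu(z)\le C\|v\|_{2,\mu}^2.\tag{A.14}$$

For a unit vector $e\in T_x$, let $\phi_{x,e}(y)=w(x,y)U_{yx}e$ and $\Gamma_{x,e}=H^{-1}\phi_{x,e}$. If $Hu=f$, then by symmetry of $H$,
$$(\kappa h^{-2}+1)\,m(x)\,u(x)\cdot e=f(x)\cdot e+\kappa h^{-2}\int\phi_{x,e}\cdot u\,d\mu=f(x)\cdot e+\kappa h^{-2}\int\Gamma_{x,e}\cdot f\,d\mu .$$
Hence
$$|u(x)\cdot e|\le Ch^2|f(x)|+C\Big|\int\Gamma_{x,e}\cdot f\,d\mu\Big|.\tag{A.15}$$
By Lemma A.7(c), $|\int\phi_{x,e}\cdot v\,d\mu|\le C\ell^{1/2}h^{1-d/2}\|v\|_{2,\mu}$. Taking $v=\Gamma_{x,e}$ gives the first of the bounds
$$\|\Gamma_{x,e}\|_{2,\mu}\le C\ell^{1/2}h^{1-d/2},\qquad\sup_{\mathcal M}|\Gamma_{x,e}|\le C\ell h^{2-d}.$$
The second follows from the first and Lemma A.7(c), by applying (A.15) with $f=\phi_{x',e'}$.

Now apply (A.15) with $f=\xi_z$. The uniform bound on $\Gamma_{x,e}$ and $\|\xi_z\|_{L^1(\mu)}\le C/h$ give the first half of (A.13). Inequality (A.14) with $v=\Gamma_{x,e}$ gives the second half.

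Consequently, for $|x-y|\le h$ we have $|F_z(x,y)|\le C\ell h^{-d}$, and the $L^2(\mu)$ norm of $z\mapsto F_z(x,y)$ is at most $C\ell h^{-d/2}$. Let $x$ be a fixed point or a sample point, and let $b(x,y)$ be deterministic, vector valued and bounded by $C$. Lemma A.6 gives
$$\chi(x)\prec\ell h\delta,\qquad\int w(x,y)\,F(x,y)\cdot b(x,y)\,d\nu(y)\prec\ell\delta^2.\tag{A.16}$$
Put $R=\partial_\nu^*F$. Then w.h.p., on the sample,
$$|\chi|\le C\ell h\delta,\qquad|\partial\chi|\le C\ell\delta,\qquad|R|\le C\ell\delta^2/h.\tag{A.17}$$

**Step 3: cancellation of the linear terms.** Let $v$ be a field on the sample with $\|v\|_{1,\mu_n}\le1$. By (A.2), $|\hat\partial u-\partial u|(x,y)\le C\theta|u(y)|$ for every field $u$. So replacing $\hat\partial$ by $\partial$ in the expression (A.4) for $\langle L(X+\chi),v\rangle_n$ costs $C\theta(1+\ell\delta)$. This is $O(\sigma)$, since $\theta\le h$. By Lemma A.8 and (A.17),
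$$\hat w\,\partial(X+\chi)=w\big(\partial X+F+O(\ell\delta^2)\big).$$
Using (A.1), we obtain
$$\langle L(X+\chi),v\rangle_n=\int v\cdot\partial^*_{\mu_n}(\partial X+F)\,d\mu_n+O(\sigma).$$
By (A.12), $\partial^*_{\mu_n}(\partial X+F)=(m+\zeta)Y-m\chi+R$. On the sample this equals $\hat mY+R+O(\sigma)$. By Lemma A.7(a) and (A.17), replacing $v$ by $\tilde v$ in $\int v\cdot R\,d\mu_n$ costs $C\ell\delta^2$. Therefore
$$\langle L(X+\chi)-Y,v\rangle_n=\int\tilde v\cdot R\,d\mu_n+O(\sigma).\tag{A.18}$$

**Step 4: the quadratic term.** Since $R=\partial^*_{\mu_n}F-\partial^*_\mu F$,
$$\int\tilde v\cdot R\,d\mu_n=\int\tilde v\cdot\partial^*_{\mu_n}F\,d\mu_n-\int\tilde v\cdot\partial_\mu^*F\,d\mu-\int\tilde v\cdot\partial_\mu^*F\,d\nu .$$
Insert (A.12) in the last integral, and apply (A.1) with $\omega=\mu_n$, $\mu$ and $\nu$. Because $wF\cdot\partial\tilde v$ is symmetric in $(x,y)$, the result is
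$$\begin{aligned}\int\tilde v\cdot R\,d\mu_n={}&\frac\kappa2\iint wF\cdot\partial\tilde v\,d\nu(y)\,d(\mu_n+\mu)(x)+\frac\kappa2\iint w\,\partial X\cdot\partial\tilde v\,d\nu(y)\,d\nu(x)\\&-\int\zeta Y\cdot\tilde v\,d\nu(x)+\int m\chi\cdot\tilde v\,d\nu(x).\end{aligned}\tag{A.19}$$

We must bound this uniformly in $v$. Insert $1=\sum_a\psi_a(x)$ in each integral. Within distance $h$ of $B_a$,
$$\tilde v=\pi v_a+\sum_{b\sim a}h\psi_b\,\pi\frac{v_b-v_a}h .$$
So there $\tilde v$ is a linear combination, with coefficients at most $\Omega_a$, of boundedly many deterministic fields $f$. These are $\pi e$ and $h\psi_b\pi e$, where $b\sim a$ and $e$ is a coordinate vector of $\mathbb R^p$. Each satisfies $|f|+|\partial f|\le C$.

Consider the four integrals in (A.19), with the factor $\psi_a(x)$ inserted and with $f$ in place of $\tilde v$. They no longer depend on $v$. W.h.p., for all $a$ and $f$:

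- The first is $O(h^d\ell\delta^2)$, by (A.16) with $b=\partial f$. For the $\mu_n$ part we use (A.16) at each sample point, and for the $\mu$ part we use Minkowski's inequality.
- The second and third are $O(h^d\delta^2)$. This is Lemma A.6(b), centered at $y_a$, for the kernels $h^{-d}\psi_a(x)(w\,\partial X\cdot\partial f)(x,y)$ and $h^{-d}\psi_a(x)\zeta_z(x)Y(x)\cdot f(x)$.
- The fourth is at most $C\int_{B_a}|\chi|\,d(\mu_n+\mu)$, which is $O(h^d\ell h\delta)$ by (A.16), argued as for the first.

Hence (A.19) is bounded by $C\sigma h^d\sum_a\Omega_a\le C\sigma$, by Lemma A.7(a). Together with (A.17) and (A.18), this proves the theorem. ∎

### A.6. Proof of Theorem 3.2

Increase $N$ so that $\lambda_N<\lambda_{N+1}$. Let $N'\ge N$ be chosen below, and fix orthonormal eigenfields $X_1,\dots,X_{N'}$. They are $C^4$ by Schauder theory. Theorem 3.1 provides discrete fields $W_j$ with
$$\|W_j-X_j\|_\infty+\|(L-\lambda_j)W_j\|_\infty\le C\eta\qquad(j\le N').\tag{A.20}$$
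By Lemma A.8 and Theorem A.2, their Gram matrix is $I+O(\eta)$. We may therefore orthonormalize them while keeping (A.20). Let $Q$ be the orthogonal projection onto the complement of their span, and set
$$L_0=\sum_{j\le N'}\lambda_j\langle\cdot,W_j\rangle_nW_j+QLQ .$$
By (A.20) and self-adjointness, $L-L_0$ has operator norm $O(\eta)$.

We claim that $L_0\ge\lambda_N+1$ on the range of $Q$. Let $u$ be a unit vector in this range and put $A=\|u\|_{2,\mu_n}$. Expand $\tilde u=\sum_{j\le N'}c_jX_j+f$, with $f$ orthogonal to these $X_j$. Below, $C_1$ denotes constants independent of $N'$.

Lemma A.7(a) gives $\|\tilde u\|_{W^{1,2}}\le C_1A$. Hence $|c_j|\le C_1A$ and $\|f\|_{L^2(\mu)}\le C_1\lambda_{N'+1}^{-1/2}A$. The oscillation of $f$ on $B_a$ is at most $Ch(\Omega_a+A)$, so
$$\|f\|_{L^2(\mu_n)}\le C_1\|f\|_{L^2(\mu)}+ChA .$$
Since $u$ is orthogonal to $\sum c_jW_j$,
$$1\le C_1\Big\|u-\sum c_jW_j\Big\|_{L^2(\mu_n)}\le\big(C_1\lambda_{N'+1}^{-1/2}+C(h+\eta)\big)A .$$
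Choose $N'$ large, and then the constant in (3.2) small. The claim follows from (A.4).

The lowest $N$ eigenvalues of $L_0$ are thus $\lambda_1,\dots,\lambda_N$. Weyl's inequality gives $|\hat\lambda_l-\lambda_l|\le C\eta$ for $l\le N$.

Let $\lambda\le\lambda_N$ be an eigenvalue and let $\mathcal C=\{l:\lambda_l=\lambda\}$. For $l\in\mathcal C$, the vector $(L_0-\lambda)v_l$ has norm $O(\eta)$. The rest of the spectrum of $L_0$ is at distance at least $c$ from $\lambda$. Hence
$$v_l=\sum_{j\in\mathcal C}c_{lj}W_j+u_l,\qquad\|u_l\|_{L^2(\mu_n)}\le C\eta .$$
The matrix $(c_{lj})$ is within $O(\eta)$ of an orthogonal matrix, so we may take it to be orthogonal. By (A.20), $\|(L-\hat\lambda_l)u_l\|_\infty\le C\eta$. Thus (A.5) applies with $a=C(\eta+\|u_l\|_\infty)$, and
$$\|u_l\|_\infty\le C\tau\big(\eta+\|u_l\|_\infty\big)+C\tau^{-d}\eta .$$
A small fixed $\tau$ gives $\|u_l\|_\infty\le C\eta$. The orthonormal eigenfields $\sum_{j\in\mathcal C}c_{lj}X_j$ then satisfy (3.3). ∎

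### A.7. Proof of Theorem 3.3

Replacing the barred fields by the unbarred ones costs $C\theta^2/h^2\le C(h^2+r\delta_r/h)$. At $x=x_i$, formula (A.3) gives
$$LX(x)=\frac\kappa{h\hat m}\int\hat w\,\partial X\,d\mu_n(y)-\frac\kappa{h^2\hat m}\int\hat w\,\Lambda_i(y-x)U_{xy}X(y)\,d\mu_n(y)+O\Big(h^2+\frac{r\delta_r}h\Big).$$
By Lemmas A.6(a) and A.8, the first term is $\mathcal L_hX(x)+O(\delta/h)$. The same lemmas, together with Lemma A.5, give
$$\int\hat w(x,y)(y-x)\,d\mu_n(y)=\int w(x,y)(y-x)\,d\mu(y)+O(h\delta)=O(h^2+h\delta).$$
Since $U_{xy}X(y)=X(x)+O(h)$, the second term is $O(r^2(1+\delta/h))$. By Theorem A.2 the total error is $O(h^2+\delta/h+r\delta_r/h)$, which is the stated bound. ∎

### A.8. Proof of Theorem 3.4

Condition (3.2) holds for large $n$. Use angular coordinates $t=(t_1,\dots,t_d)$ and their orthonormal frame $\mathbf e_1,\dots,\mathbf e_d$. In this frame $\pi_x|_{T_y}$ is diagonal and positive, so $U_{xy}$ is the identity matrix. The functions $q$ and $m$ are constant.

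For $j=1,2$ let $X^{(j)}=\cos(jt_1)\mathbf e_1+\sin(jt_1)\mathbf e_2$. Then $\mathcal LX^{(j)}=j^2X^{(j)}$. By translation and reflection symmetry,
$$\mathcal L_hX^{(j)}=\lambda^h_jX^{(j)},\qquad\lambda_j^h=\frac\kappa{h^2q}\int k(0,t)(1-\cos jt_1)\,d\mu(t)=j^2+O(h^2).$$
We distinguish two cases according to the size of $h$ relative to $h_*=n^{-1/(d+2)}(\log n)^2$.

**Case 1: $h\ge h_*$.** Here $\sigma=o(h^2)$. Let $u=(1+\lambda_j^h)(L+1)^{-1}X^{(j)}$. By (A.6), both $u-X^{(j)}$ and $(L-\lambda_j^h)u$ are $O(\sigma)$. So $L$ has an eigenvalue within $C\sigma$ of $\lambda^h_j$. By Theorem 3.2, applied with $N+1$, this eigenvalue is some $\hat\lambda_l$ with $\lambda_l=j^2$. Thus $|\lambda_j^h-j^2|\le e_n+C\sigma$. On the other hand,
$$4\lambda_1^h-\lambda_2^h=\frac{2\kappa}{h^2q}\int k(0,t)(1-\cos t_1)^2\,d\mu(t)\ge ch^2 .$$
Hence w.h.p. $e_n\ge ch^2\ge ch_*^2$ for large $n$.

**Case 2: $h<h_*$.** Let $X=X^{(1)}$. It is a bounded linear combination of those minimizing fields $X_l$ that have $\lambda_l=1$. The norm of $L$ for $\|\cdot\|_\infty$ is at most $2\kappa h^{-2}$, so
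$$\|(L-1)X\|_\infty\le Ch^{-2}(e_n+\theta^2).\tag{A.21}$$
We now bound the left side from below. By (A.2) and Lemma A.8, on the sample,
$$\hat m\,LX=\partial^*_{\mu_n}\big((1-s)\partial X\big)+O\big((\delta^2+\theta)/h\big).$$
Also $\partial_\nu^*(s\,\partial X)(x_1)\prec\delta^2/h$ by Lemma A.6(b). With $\xi$ as in Section A.5, it follows that w.h.p.
$$\hat m(x_1)\,(L-1)X(x_1)=\xi(x_1)+O\big(h^2+(\delta^2+\theta)/h\big).\tag{A.22}$$

Condition on $x_1$. By symmetry we may take $x_1=0$. Put
$$f(t)=-\kappa h^{-2}w(0,t)\sin t_1,\qquad Tf(z)=q^{-1}\int k(z,y)f(y)\,d\mu(y).$$
Since $f$ is odd and $\mathbf e_2\cdot\mathcal L_hX(0)=0$, the definition of $\xi_z$ gives $\mathbf e_2\cdot\xi_z(0)=g(z)$, where $g=f-\alpha Tf$. The function $g$ is odd, so
$$\mathbf e_2\cdot\xi(0)=\frac1n\sum_{j\ge2}g(x_j)$$
is a sum of independent centered terms. Moreover $|g|\le Ch^{-d-1}$.

To bound the variance from below, write $\|\cdot\|$ for the $L^2(\mu)$ norm and let $\mathcal E=\iint k\,|f(x)-f(y)|^2d\mu\,d\mu$. The support of $f$ has measure $O(h^d)$. Lemma A.7(b), applied to $f^2$, gives $\|f\|^2\le Ch\|f\|^2+C\|f\|\mathcal E^{1/2}$. So $\mathcal E\ge c\|f\|^2$, and
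$$\|g\|\,\|f\|\ge\int gf\,d\mu=(1-\alpha)\|f\|^2+\frac\alpha{2q}\mathcal E\ge c\|f\|^2 .$$
Thus $\|g\|^2\ge c\|f\|^2\ge ch^{-d-2}$.

Let $\varsigma=(nh^{d+2})^{-1/2}$. The Berry–Esseen theorem gives
$$\Pr\big(|\xi(x_1)|\le\varsigma(\log n)^{-1/4}\big)\le C(\log n)^{-1/4}+C(nh^d)^{-1/2}\to0 .$$
Since $nh^d\ge(\log n)^3$ and $h<h_*$, the error term in (A.22) is $O(\varsigma(\log n)^{-1/2})$. The same is true of $\theta^2/h^2\le\theta/h$. By (A.21), with probability tending to one,
$$e_n\ge ch^2\varsigma(\log n)^{-1/4}=c\,n^{-1/2}h^{1-d/2}(\log n)^{-1/4}\ge c\,n^{-2/(d+2)}(\log n)^{7/4-d}.$$
In both cases the stated bound holds for large $n$. ∎
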